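\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Note}[Theorem]{Note}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\Re{\mathrm{Re\,}}
\def\Im{\mathrm{Im\,}}

\title[Constants of motion of first order ODEs]{Constants of motion of nonlinear first order ODEs: a direct construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Costin, Huang and Fauvet showed that, near an irregular singular point, a first order ODE has a formal constant of motion computable by quadratures, and an actual constant of motion asymptotic to it. We give a simpler proof. The actual constant is the limit of any truncation of the formal one as the dependent variable runs repeatedly around a loop. One telescoping sum gives its existence, its analyticity and its full expansion. No approximate solutions are constructed, no integral equation is solved, and the integral condition imposed on the paths in the original theorem is not needed.
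\end{abstract}
\maketitle

\section{Introduction}

Near the irregular singular point $x=\infty$, the solutions of
\begin{equation}\label{ode}
y'=Q(y,1/x)=\sum_{k=0}^\infty\frac{P_k(y)}{x^k}
\end{equation}
that approach a root of $P_0$ are described by transseries. For solutions that keep winding around the roots, Costin, Huang and Fauvet \cite{CHF} found an implicit description, by a constant of motion
\begin{equation}\label{series}
C(x,y)\sim\tilde C(x,y)=-x+a\log x+F_0(y)+\frac{F_1(y)}{x}+\frac{F_2(y)}{x^2}+\cdots.
\end{equation}
Their main result has two parts: the existence of $\tilde C$ \cite[Theorem 4]{CHF} and that of $C$ \cite[Theorem 5]{CHF}. We prove both.

Let $C_n$ be $\tilde C$ truncated after $F_n/x^n$. The proof in \cite{CHF}, the only one we know of, passes from $\tilde C$ to $C$ in four stages. The equation $C_n=K$ is solved for an approximate solution $y_n(x;K)$. This is corrected to a true solution by a contraction in a weighted norm. A second contraction controls the derivative of the correction in $K$. Finally, the corrected family is solved for $K$.

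We replace these stages by one limit. Take $y$ as the independent variable, and follow the solution through $(x,y)$ as $y$ runs $j$ times around a loop with $\omega=\oint dy/P_0\neq0$. If $x_j$ is the value of $x$ reached, then
\begin{equation}\label{formula}
C(x,y)=F_0(y)+\lim_{j\to\infty}\bigl(j\omega-x_j+a\log x_j\bigr).
\end{equation}
The reason is that each turn moves $x$ by about $\omega$ and changes $C_n$ by $O(x^{-n-1})$. These changes are summable, and all the $C_n$ have the same limit.

The ingredients have the following origins. The formal construction is that of \cite{CHF}, written with $x$ and $y$ exchanged, an exchange suggested in the introduction of that paper. The return map along a loop in the dependent variable was used by Costin, Costin and Huang \cite{CCH} for the first Painlev\'e equation. In the language of foliations it is the holonomy of the leaf $x=\infty$ \cite{IY}. Here this map is parabolic, and \eqref{formula} is the classical limit defining its Fatou coordinate \cite[\S10]{Milnor}. Summing the error of a truncated formal solution along an orbit is a standard device of that theory; for asymptotic expansions of Fatou coordinates and their history see \cite{LY,DS}. What we add is the direct application of this device to the functions $C_n(x,y)$, and the proof that the limit exists throughout the region of \cite{CHF}. No result of these works is assumed. We use only basic complex analysis, the uniformization theorem, and the local existence, uniqueness and analytic dependence of solutions of ODEs.

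\subsection{Setting and definitions}\label{defs}

We assume that $Q(y,z)$, called $Q_1$ in \cite{CHF}, is holomorphic near $\CC\times\{0\}$ and that $P_0$ is a nonzero polynomial. The variable $x$ lives on the Riemann surface of $\log x$. The variable $y$ lives on the universal cover $\pi:\mathcal R\to\CC\setminus P_0^{-1}(0)$, and derivatives and integrals in $y$ refer to the local coordinate $\pi$. The derivative along the field is $D=\partial_x+Q\,\partial_y$.

Fix a loop in $\CC\setminus P_0^{-1}(0)$ (its class is the \emph{type} $\alpha$ of \cite{CHF}), and let $\tau$ be the corresponding deck transformation. A function on $\mathcal R$ is \emph{periodic} if it is invariant under $\tau$. For $f$ holomorphic and periodic, the period
$$\langle f\rangle=\int_y^{\tau y}f(s)\,ds$$
does not depend on $y$. It vanishes exactly when the primitives of $f$ are periodic. As in \cite{CHF}, we assume that
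\begin{equation}\label{omega}
\omega:=\langle 1/P_0\rangle\neq0.
\end{equation}

\begin{Definition}\label{def}
$\bullet$ A \emph{regular domain} is an open set $\mathcal S_1\subset\mathcal R$, not relatively compact, such that
\begin{equation}\label{tube}
\mathcal S_1\subset\bigcup_{j\ge0}\tau^jV\quad\text{for some relatively compact open }V\subset\mathcal R.
\end{equation}
We write $\mathcal D_1=\{|x|>R_0\}\times\mathcal S_1$.

$\bullet$ A series $\tilde C$ as in \eqref{series}, with $F_k$ holomorphic on $\mathcal R$, is a \emph{formal constant of motion} in $\mathcal D_1$ if each of the functions $F_k$ ($k\ge1$) and $x^{n+1}DC_n$ ($n\ge0$) is bounded there. An \emph{actual constant of motion} is a holomorphic function $C$ with $DC=0$.

$\bullet$ A continuous curve $\gamma:[0,\infty)\to\{|x|>R_0\}$ with $|\gamma(t)|\to\infty$ is \emph{admissible} if there are a constant $K$ and points $\eta(t)\in\mathcal S_1$ such that
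\begin{equation}\label{adm}
|C_0(\gamma(t),\eta(t))-K|\le1\quad\text{for all }t.
\end{equation}
We let $\mathcal D$ be the set of $(x,y)\in\mathcal D_1$ such that $x$ lies on an admissible curve.
\end{Definition}

\begin{Note}[Comparison with the definitions in \cite{CHF}]\label{compare}
There, $\mathcal S_1$ is described by repetitions of the loop, with $\pi(y)$ bounded and away from the roots. In the proof \cite[\S3.1]{CHF}, each of its points is reached by a whole number of loops followed by a segment, slightly bent around the roots. Condition \eqref{tube} is the precise form of this description; see also \S\ref{abel}. The function $F_0$ has to be exempted from the boundedness requirement, because it increases by $\omega$ at each turn.

The region in \cite[Theorem 5]{CHF} is formed from curves $\gamma$ tending to infinity along which $C_n=K$ has a solution $y_n\in\mathcal S_1$, subject to a further logarithmic bound on $\Re\int Q_y(y_n,1/x)\,dx$. For large $R_0$ we have $|C_n-C_0|\le1$ in $\mathcal D_1$, so these curves are admissible, with $\eta=y_n$. Hence $\mathcal D$ contains that region. We do not use the logarithmic bound.
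\end{Note}

\subsection{The equations for the terms of $\tilde C$}

Write $1/Q(y,z)=\sum_{k\ge0}q_k(y)z^k$. The $q_k$ are periodic and $q_0=1/P_0$. With $y$ as the independent variable, the equation and the derivative along it become
\begin{equation}\label{hodo}
\frac{dx}{dy}=\sum_{k=0}^\infty\frac{q_k(y)}{x^k},\qquad L=\partial_y+Q^{-1}\partial_x=Q^{-1}D.
\end{equation}
Collecting powers of $1/x$ in $L\tilde C=0$ gives
\begin{equation}\label{rec}
F_0'=q_0,\qquad F_k'=q_k-a\,q_{k-1}+\sum_{j=1}^{k-1}jF_j\,q_{k-1-j}\quad(k\ge1).
\end{equation}

\section{Main results}

We keep the assumptions of \S\ref{defs} and fix a regular domain $\mathcal S_1$.

\subsection{Existence of formal constants of motion}

\begin{Theorem}\label{formal}
For large $R_0$, equation \eqref{ode} has a formal constant of motion $\tilde C$ in $\mathcal D_1$. It is unique up to an additive constant, and its terms are obtained by quadratures. Moreover, $F_0\circ\tau=F_0+\omega$, and $F_k$ is periodic for $k\ge1$.
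\end{Theorem}

\subsection{Existence of actual constants of motion}

\begin{Theorem}\label{actual}
Let $\tilde C$ be as in Theorem \ref{formal}. For large $R_0$ there is an actual constant of motion $C$ on an open set containing $\mathcal D$, with the following properties.

{\rm(i)} For each $\delta\in(0,\pi)$, $C$ is defined for $y\in\mathcal S_1$ and all large $x$ with $|\arg(x/\omega)|\le\pi-\delta$ (modulo $2\pi$). Uniformly on this set,
\begin{equation}\label{asym}
C-C_n=O(x^{-n-1})\quad\text{for every }n\ge0.
\end{equation}

{\rm(ii)} The expansion \eqref{asym} holds as $x\to\infty$ along any admissible curve $\gamma$, uniformly in $y\in\mathcal S_1$. In addition, with constants $A_n$ independent of $\gamma$, $t$ and $y$,
\begin{equation}\label{unif}
|(C-C_n)(\gamma(t),y)|\le A_n\Bigl(\min_{s\ge t}|\gamma(s)|\Bigr)^{-n-1}.
\end{equation}
\end{Theorem}

In particular, the expansion is uniform over all admissible curves along which $|x|$ increases. The minimum in \eqref{unif} cannot in general be replaced by $|\gamma(t)|$, for any choice of $C$; see \S\ref{linear}.

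\section{Proofs and further results}

\subsection{Proof of Theorem \ref{formal}}

Let $F_0$ be a primitive of $q_0$. We solve \eqref{rec} for $k=1,2,\dots$ in turn. If $F_1,\dots,F_{k-1}$ are periodic, so is the right side of the $k$th equation, and $F_k$ is periodic exactly when that right side has period zero. For $k=1$ this means $a=\langle q_1\rangle/\omega$. For $k\ge2$, adding a constant $c$ to $F_{k-1}$ preserves the earlier equations and changes the period by $(k-1)c\,\omega$. By \eqref{omega}, exactly one $c$ makes it zero. This constructs $\tilde C$ by quadratures.

Let $E\subset\mathcal R$ be compact, and choose $R_E\ge1$ so that $1/Q$ is holomorphic near $E\times\{|z|\le1/R_E\}$. As a function of $y$ and $z=1/x$, $LC_n$ is holomorphic there too. It is periodic in $y$, since $F_0$ enters only through $F_0'$, and it is divisible by $z^{n+1}$, by \eqref{rec}. Therefore
\begin{equation}\label{defect}
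LC_n=O(x^{-n-1})\quad\text{uniformly for }|x|\ge R_E,\ \ y\in\bigcup_{j\in\ZZ}\tau^jE.
\end{equation}
On the same set $Q$ and each $F_k$, $k\ge1$, are bounded, by periodicity. Taking $E=\overline V$ shows that $\tilde C$ is a formal constant of motion in $\mathcal D_1$.

For uniqueness, note that any formal constant satisfies \eqref{rec}. A primitive of a periodic function $f$ equals $j\langle f\rangle+O(1)$ on $\tau^jV$, and $\mathcal S_1$ meets infinitely many of these sets. So boundedness forces each of the choices made above, except that of the constant in $F_0$. \qed

\subsection{Proof of Theorem \ref{actual}}

Dividing $x$ and $\tilde C$ by $\omega$, we may assume that $\omega=1$. (This rescales the bound in \eqref{adm}, whose value plays no role.) Put $W=\bigcup_{j\in\ZZ}\tau^jV$. We first describe one turn around the loop.

\begin{Lemma}\label{turn}
For large $R$, continuing the solutions of \eqref{hodo} from $y$ to $\tau y$ defines a holomorphic map $T(x,y)=(x_1,\tau y)$ on $\{|x|>R\}\times W$. It maps solution curves to solution curves, and there are constants $M$, $M_n$ such that
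\begin{equation}\label{step}
|x_1-x-1|\le\frac{M}{|x|}\le\frac12,\qquad |C_n\circ T-C_n|\le\frac{M_n}{|x|^{n+1}}.
\end{equation}
\end{Lemma}

\begin{proof}
Identify $\mathcal R$ with the plane or the unit disk, so that $\tau$ is a M\"obius map. Choose a relatively compact round disk $U\subset\mathcal R$ containing $V\cup\tau V$. In this coordinate the right side of the differential equation in \eqref{hodo} is bounded for $y\in U$ and large $|x|$. So for $y\in U$ and $|x|>R$, with $R$ large, the solution $X$ with $X(y)=x$ continues along every segment from $y$ in $U$. It is thus holomorphic on $U$, with $X=x+O(1)$, and it depends holomorphically on $(x,y)$. By periodicity the same holds on every $\tau^jU$, with the same constants.

For $y\in\tau^jV$ put $x_1=X(\tau y)$. This does not depend on $j$, because the intersection of two round disks is connected. Since $X\circ\tau$ is again a solution, $T$ maps solution curves to solution curves. Finally,
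$$x_1-x=\int_y^{\tau y}\bigl(q_0(s)+O(1/x)\bigr)ds,\qquad C_n\circ T-C_n=\int_y^{\tau y}(LC_n)(X(s),s)\,ds,$$
along a path in $\tau^jU$ whose projection has bounded length. Now \eqref{step} follows from $\omega=1$ and from \eqref{defect} with $E=\overline U$.
\end{proof}

Fix such an $R$, with $R\ge2|a|+3$. For $p=(x_0,y)$ write $T^jp=(x_j,\tau^jy)$ as long as it is defined. Let $\mathcal B$ be the set of $p$ with $|x_j|>R$ for all $j\ge0$, and put $\rho(p)=\inf_j|x_j|$. The next lemma is the whole construction.

\begin{Lemma}\label{limit}
The set $\mathcal B$ is open. On it, $C=\lim_{j\to\infty}C_n\circ T^j$ exists, is independent of $n$, and is an actual constant of motion. For each $n\ge0$ we have $C-C_n=O(\rho^{-n-1})$, uniformly on $\mathcal B$.
\end{Lemma}

\begin{proof}
By \eqref{step}, $\Re x_{j+1}\ge\Re x_j+\frac12$. Hence $p\in\mathcal B$ exactly when some iterate of $p$ is defined and lies in $\{\Re x>R\}$, which is an open condition. Also, at most $4r+1\le5r$ of the $x_j$ satisfy $|x_j|\le r$, for any $r\ge1$. So if $n\ge1$ and $|x_0|,\dots,|x_{J-1}|\ge\sigma>R$, then
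\begin{equation}\label{tele}
|C_n(T^Jp)-C_n(p)|\le\sum_{j<J}\frac{M_n}{|x_j|^{n+1}}\le M_n\int_\sigma^\infty 5r\,\frac{n+1}{r^{n+2}}\,dr\le\frac{10M_n}{\sigma^{n}}.
\end{equation}
Apply this to $T^ip$, for large $i$, with $\sigma=\Re x_0+i/2$. It shows that $C_n\circ T^j$ converges locally uniformly on $\mathcal B$, so the limit $C$ is holomorphic. The limit is the same for all $n\ge0$, because $C_n-C_0=O(1/x)$. Since $T$ maps solution curves to solution curves and preserves $dy$,
$$LC=\lim_{j\to\infty}L(C_n\circ T^j)=\lim_{j\to\infty}(LC_n)\circ T^j=0.$$
Finally, \eqref{tele} gives $|C-C_{n+1}|\le10M_{n+1}\rho^{-n-1}$, and $C_{n+1}-C_n=O(x^{-n-1})$.
\end{proof}

The case $n=0$ of the limit is \eqref{formula}. It remains to check that the points in (i) and (ii) belong to $\mathcal B$, and to bound $\rho$ from below.

\begin{proof}[Proof of {\rm(i)}]
Let $\epsilon=\sin(\delta/2)$. For $x_0$ in the sector, projecting on the bisector of the directions of $x_0$ and $1$ gives $|x_0+j|\ge\epsilon(|x_0|+j)$ for $j\ge0$. Suppose $\epsilon|x_0|>\max(R,M/\epsilon)$. If $|x_i|\ge\epsilon|x_0|$ for all $i<j$, then $|x_j-x_0-j|\le\epsilon j$ by \eqref{step}, and so $|x_j|\ge\epsilon|x_0|$. By induction, $(x_0,y)\in\mathcal B$ and $\rho\ge\epsilon|x_0|$ for every $y\in W$. Lemma \ref{limit} gives \eqref{asym}.
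\end{proof}

\begin{proof}[Proof of {\rm(ii)} and of the inclusion $\mathcal D\subset\mathcal B$]
We show that an orbit starting on an admissible curve stays close to it. Consider
$$v(x)=\Im(x-a\log x)=\Im F_0(y)-\Im C_0(x,y).$$
Since $\omega=1$, the function $\Im F_0$ is periodic, hence bounded on $W$. By \eqref{adm}, and by \eqref{tele} with $n=1$, $v$ varies by at most a constant $B$ along any admissible curve and along any orbit, as far as the orbit is defined. The constant $B$ does not depend on $R_0$. Put $b=4B+8\pi|a|$ and take $R_0>2\max(b,R)$.

Suppose that $x$ and $w$ have modulus greater than $2|a|$. Then
\begin{equation}\label{close}
\Re x=\Re w,\quad|\arg x-\arg w|\le4\pi,\quad|v(x)-v(w)|\le2B\quad\Longrightarrow\quad|x-w|\le b.
\end{equation}
Indeed, $|x-w|\le2B+|a|\,|\log x-\log w|\le2B+4\pi|a|+\frac12|x-w|$.

Let $\gamma$ be admissible. Its argument varies by less than $2\pi$. Otherwise it would contain two points of the imaginary axis with arguments differing by $\pi$, and their distance would exceed $2R_0$, contrary to \eqref{close}. Thus \eqref{adm} gives $\gamma=F_0(\eta)+O(\log|\gamma|)$. By \eqref{tube}, $F_0(\eta)$ stays within a bounded distance of the positive real axis. Hence $\Re\gamma(t)\to+\infty$, and \eqref{asym} holds along $\gamma$ by (i).

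Now let $x_0=\gamma(t)$, $y\in\mathcal S_1$ and $r=\min_{s\ge t}|\gamma(s)|$. Suppose that $x_0,\dots,x_j$ are defined. The polygon through them has increasing real part, so it misses one half of the imaginary axis, and $|\arg x_j-\arg x_0|<2\pi$. Choose $s\ge t$ with $\Re\gamma(s)=\Re x_j$. Since $|x_j|>R-\frac32>2|a|$, \eqref{close} applies to $x_j$ and $\gamma(s)$. It gives
$$|x_j|\ge r-b\ge r/2>R,$$
so $x_{j+1}$ is defined. By induction, $(x_0,y)\in\mathcal B$ and $\rho\ge r/2$. Lemma \ref{limit} gives \eqref{unif}.
\end{proof}

\begin{Note}
Replacing $\tau$ by $\tau^{-1}$ changes the sign of $\omega$ and leaves $\tilde C$ and $W$ unchanged. The proof of (i) then gives a second constant of motion, with the same expansion, in the sectors centered on $-\omega$. For large $R_0$ the two constants together cover all of $\mathcal D_1$.
\end{Note}

\section{Examples}

The two examples below are not used in the proofs. They explain the form of \eqref{tube} and \eqref{unif}.

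\subsection{The Abel equation}\label{abel}

For the equation $y'=\frac19-3y^3-\frac{y}{5x}$ studied in \cite{CHF}, the residue of $F_1'=q_1-aq_0$ at a root $p$ of $P_0$ is
$$\frac{1}{P_0'(p)}\left(\frac1{45p^2}-a\right).$$
A loop around $1/3$ gives $a=1/5$, as found there. The residues at the other two roots are then nonzero. So $F_1$ is unbounded on a path that makes arbitrarily many consecutive turns around one of them, even if it retraces those turns afterwards. The bound on excursions from the loop expressed by \eqref{tube} therefore cannot simply be dropped.

\subsection{A linear equation}\label{linear}

For $y'=y+1/x$ and a loop around $0$ we have $\omega=2\pi i$, $a=0$ and $C_0=\log y-x$. Take
$$\mathcal S_1=\{|\Re\log y|<1,\ \Im\log y>-1\}.$$
Fix a large $H>R_0$. On the line $x=-H+it$, $t\in\RR$, consider the solution
$$y=e^{it}+e^x\int_{-H-i\infty}^x\frac{e^{-s}}{s}\,ds=e^{it}+O(1/H),$$
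where the estimate comes from one integration by parts. The integral over the whole line is $-2\pi i$. So, as $t$ goes from $-\infty$ to $+\infty$, $C_0$ changes by
$$\Delta=\log(1-2\pi ie^{-H})\neq0.$$

For each integer $N$, lift the part $t\ge-2\pi N$ of this solution to $\mathcal S_1$ by taking $\log y=i(t+2\pi N)+O(1/H)$. These half-lines are admissible. They also satisfy the logarithmic bound of \cite{CHF}, since $\Re\int Q_y\,dx=0$ on them. As $N\to\infty$ their initial points tend to infinity, while the change of $C_0$ along them tends to $\Delta$. Hence no constant of motion satisfies $C-C_0\to0$ uniformly as $|x|\to\infty$ in $\mathcal D$. A uniform error bound has to take into account how close the rest of the curve comes to the origin, as \eqref{unif} does.

\begin{thebibliography}{9}

\bibitem{CCH} O. Costin, R. D. Costin and M. Huang, \emph{A direct method to find Stokes multipliers in closed form for P1 and more general integrable systems}, arXiv:1205.0775.

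\bibitem{CHF} O. Costin, M. Huang and F. Fauvet, \emph{Global behavior of solutions of nonlinear ODEs: first order equations}, arXiv:1004.0475.

\bibitem{DS} A. Dudko and D. Sauzin, \emph{The resurgent character of the Fatou coordinates of a simple parabolic germ}, arXiv:1307.8093.

\bibitem{IY} Yu. Ilyashenko and S. Yakovenko, \emph{Lectures on Analytic Differential Equations}, Graduate Studies in Mathematics 86, American Mathematical Society, 2008.

\bibitem{LY} O. Lanford III and M. Yampolsky, \emph{The fixed point of the parabolic renormalization operator}, arXiv:1108.2801.

\bibitem{Milnor} J. Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Annals of Mathematics Studies 160, Princeton University Press, 2006.

\end{thebibliography}
\end{document}
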